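\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\LL}{\mathcal L}

\title{Limit Points of False-News Dynamics\\ and the Touchpoint Problem for Urns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Danenberg and Fudenberg show that for generic parameters the share of true stories in their social media model converges to a stable steady state. I find the limit points for all parameters. A steady state that attracts from one side only is a possible limit exactly when users on that side do not share or the normalized slope of the drift there is strictly below $1/2$. This follows from a necessary and sufficient test for a piecewise Lipschitz urn with nondegenerate noise to converge to such a point. For these urns the test decides all the cases that Pemantle's 1991 theorem on touchpoints leaves open. I also find the probability of each limit on a large platform up to constant factors.
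\end{abstract}

\section{Introduction}

This paper characterizes the long-run outcomes of the model of \citet{DF}, henceforth DF, without a genericity assumption. In that model users pay costly attention to stories before deciding whether to share them. Their decision rule switches when the share $y_n$ of true stories crosses a threshold, and each rule pulls $y_n$ toward its own \emph{quasi steady state}. DF's main result, their Theorem 2, is that $y_n$ converges to a stable steady state, and that apart from one deterministic case every stable steady state has positive probability. It assumes that there are no ties among the thresholds and quasi steady states.

Ties occur at the parameter values where a long-run outcome appears or disappears, and there the conclusion can fail. A tie can create a \emph{touchpoint}, a steady state that attracts on one side and repels on the other. Theorem \ref{thm:limit} shows that the limit points are the stable steady states together with the touchpoints that satisfy an explicit condition. Unlike stability, this condition cannot be read off from the direction of the flow. Section \ref{sec:cs} gives an example in which the same touchpoint is a limit when shared stories reach many users and is not a limit when they reach few.

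The main step is Theorem \ref{thm:test}, which applies to every piecewise generalized Polya urn in the sense of DF. Let $h(x)$ be the speed at which the mean flow approaches a touchpoint from distance $x$, with time measured by the logarithm of the size of the urn. If the noise is nondegenerate, the urn can converge to the touchpoint if and only if
\begin{equation}\label{eq:test}
\frac{dx}{dt}=-\sqrt{h(x)^2+e^{-t}}
\end{equation}
has a solution that never reaches zero. The function $h$ need not be monotone or have a derivative at zero.

Finally, Theorem \ref{thm:prob} sharpens the statement that each limit has positive probability. For a large initial platform it gives that probability up to constant factors, including in the generic cases covered by DF.

\subsection*{Technical Summary}

If $h(x)\approx\Lambda x$, the mean flow is at distance about $n^{-\Lambda}$ from the touchpoint in period $n$, while the noise still to come has size $n^{-1/2}$. This explains the critical value $1/2$. Equation \eqref{eq:test} makes the comparison exact. A positive solution is a moving boundary that the urn is unlikely to cross, which gives sufficiency.

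Necessity is harder. When $h$ is irregular the urn cannot be linearized, and one must rule out the possibility that noise delays it at places where $h$ is small. I show that the mean passage time of an associated diffusion, after a boundary correction, decreases in the noise level at a definite rate. This yields a supermartingale for the urn itself, so no diffusion approximation is needed.

\section{Related Literature}

\subsubsection*{Urns and Touchpoints}

\citet{HLS} proves convergence for nonlinear urns that add one ball per period, and asks whether touchpoints can be limits. \citet{Pem91} is the closest earlier work. For those urns, with a continuous urn function, it shows that the answer is yes when $h(x)/x$ stays below a constant less than $1/2$, and no when it stays above a constant greater than $1/2$. The critical value is therefore Pemantle's. His theorem does not cover ratios that tend to $1/2$ or oscillate across it.

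\citet{Renlund} studies touchpoints of stochastic approximations with random step sizes. \citet{Kar} treats drifts comparable to a power of $x$, and states without proof that a diffusion analogue does not converge when the drift is at least $|x|/2$. I know of no earlier necessary and sufficient condition for general Lipschitz drifts.

\citet{Borkar} bounds the probability that a stochastic approximation fails to lock in to an attractor, and \citet{Franchini} proves a large deviation principle for one-ball urns with continuous urn functions. Theorem \ref{thm:prob} gives matching upper and lower bounds for crossing a discontinuity. Its proof uses exponential martingales in the manner of the Cram\'er--Lundberg ruin estimate.

\subsubsection*{Models of Online Misinformation}

The model, the users' optimal behavior, and the notion of a piecewise urn are all taken from DF. \citet{DH} studies a different platform model and finds that a misleading steady state has positive probability at the parameter value where it first appears. In DF's model this can go either way.

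\section{Model}

I recall what is needed from DF. The state $z_n=(T_n,F_n)$ counts true and false stories. Its \emph{size} is $s_n=|z_n|=T_n+F_n$, and its \emph{share} is $y_n=T_n/s_n$. Each period a new user draws a story and observes its interest level $\ell\in\{I,M\}$. The two levels are equally likely for a true story, and have probabilities $\delta_I=\delta$ and $\delta_M=1-\delta$ for a false one.

Attention $a$ costs $\beta a^2$, and a false story then escapes detection with probability $\theta(1-a)$. Sharing pays $u_I=1+\lambda$ or $u_M=1$, less $\mu$ if the story is false, and adds $\rho$ copies of the story. One true story and $\kappa$ false stories also arrive each period. The parameters are positive real numbers with
\begin{equation}\label{eq:standing}
\theta<1,\qquad \tfrac12<\delta<1,\qquad \mu>1+\lambda,\qquad (\mu-1)\theta<2\beta .
\end{equation}

A story of level $\ell$ is false with probability $\varphi_\ell(y)=2(1-y)\delta_\ell/(y+2(1-y)\delta_\ell)$. By DF's Lemmas 1 and 2, a user who plans to share it unless it is detected chooses the attention level $a(y,\ell)$ and gets the payoff $V(y,\ell)$, where
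\[
a(y,\ell)=\frac{\theta(\mu-u_\ell)\varphi_\ell(y)}{2\beta}<1,\qquad
V(y,\ell)=u_\ell(1-\varphi_\ell(y))-\beta a(y,\ell)(2-a(y,\ell)).
\]
This payoff is positive exactly when $y$ exceeds a \emph{threshold} $\hat y_\ell\in(0,1)$.

Let $\hat y_N=\min\{\hat y_I,\hat y_M\}$. In the region $N=[0,\hat y_N)$ users share nothing. Above both thresholds, in region $S$, they share both levels. In between, in region $I$ or $M$, they share only that level; this region is empty if the thresholds coincide. As in DF, users at a threshold mix between the rules of the two adjacent regions with fixed positive weights.

\section{Dynamics}

\subsection{The Discrete-Time Process}

Under rule $R\in\{N,I,M,S\}$, a true story and a false story are shared with probabilities
\[
p^T_R(y)=\sum_\ell \frac y2,\qquad p^F_R(y)=(1-y)\theta\sum_\ell\delta_\ell(1-a(y,\ell)),
\]
where the sums run over the levels that $R$ shares. The corresponding increments of $z_n$ are $w_T=(1+\rho,\kappa)$ and $w_F=(1,\kappa+\rho)$. If nothing is shared the increment is $w_0=(1,\kappa)$. Write $p^w(y)$ for the probability of the increment $w=(w^1,w^2)$ at share $y$, and set
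\begin{equation}\label{eq:gms}
\begin{gathered}
g(y)=\sum_w p^w(y)(w^1-y|w|),\qquad m(y)=\sum_w p^w(y)|w|,\\
\sigma^2(y)=\sum_w p^w(y)(w^1-y|w|)^2 .
\end{gathered}
\end{equation}
A subscript $R$ means that rule $R$ is used regardless of $y$. Let $\underline y=1/(1+\kappa+\rho)$ and $\overline y=(1+\rho)/(1+\kappa+\rho)$.

\begin{lemma}\label{lem:slope}
The drift $g_R$ has a unique zero $y_R^*\in(\underline y,\overline y)$, is positive below it, and is negative above it. Its normalized slope there is
\[
\Lambda_R:=-\frac{g_R'(y_R^*)}{m_R(y_R^*)}
=\frac{1+\rho\,(y_R^*)^2\,(p_R^T+p_R^F)'(y_R^*)}{1+\rho\, p_R^T(y_R^*)}>0 .
\]
\end{lemma}

The first sentence is due to DF, and the $y_R^*$ are their quasi steady states. Results about the platform are proved in Appendix \ref{app:proofs}, and results about general urns in Appendix \ref{app:urns}.

\subsection{Steady States and Limit Points}

A point $\psi\in(0,1)$ is a \emph{steady state} if $g(\psi-)g(\psi+)\le0$. A side of $\psi$ is \emph{attracting} if the drift points strictly toward $\psi$ at all nearby points on that side, and \emph{repelling} if it points strictly away. A steady state is \emph{stable} if both sides attract, \emph{repelling} if both repel, and a \emph{touchpoint} if it has one side of each kind.

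By Lemma \ref{lem:slope}, the only possible steady state inside region $R$ is $y_R^*$, and it is stable. A threshold $\psi$ with rule $L$ on its left and rule $Q$ on its right is a steady state in exactly the following cases:
\begin{center}
\begin{tabular}{ll}
\hline
$y_Q^*\le\psi\le y_L^*$ & stable\\
$y_L^*<\psi<y_Q^*$ & repelling\\
$y_L^*=\psi<y_Q^*$ & touchpoint with attracting rule $L$\\
$y_L^*<\psi=y_Q^*$ & touchpoint with attracting rule $Q$\\
\hline
\end{tabular}
\end{center}
In particular, all steady states lie in $(\underline y,\overline y)$, and the drift has a nonzero limit on every repelling side.

Let $\LL$ consist of the stable steady states and the touchpoints whose attracting rule $R$ satisfies
\[
R=N\qquad\text{or}\qquad \Lambda_R<\tfrac12 .
\]

\begin{theorem}[Limit Points for All Parameters]\label{thm:limit}
For all parameters satisfying \eqref{eq:standing} and every initial state, $y_n$ converges almost surely and its limit belongs to $\LL$. If $y_0\in N$ and $y_N^*\le\hat y_N$, the limit is $y_N^*$. In all other cases, each point of $\LL$ is the limit with positive probability.
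\end{theorem}

Without ties there are no touchpoints, and this reduces to DF's Theorem 2.

\subsection{A Test for Touchpoints}

Theorem \ref{thm:limit} follows from a result about the class of urns below. It is the class in DF's Definition 4, except that counts need not be integers.

\begin{definition}
A \emph{piecewise generalized Polya urn} (PGPU) is a homogeneous Markov chain in $\mathbb R^2_+\setminus\{0\}$ whose increments lie in a finite subset of $\mathbb R_+^2$ and satisfy $1\le|w|\le b$ for a constant $b$. At a state of size $s$ and share $y$, the increment is $w$ with probability $p^w(y)+O(1/s)$. The probability vector $(p^w(y))_w$ is Lipschitz on each of the intervals into which finitely many thresholds cut $[0,1]$. At a threshold it is a mixture of its two one-sided limits.
\end{definition}

Define $g$, $m$, $\sigma$ and steady states as before, and write $\Prob_z$ for the law of the urn started at $z$. A steady state $\psi$ is \emph{isolated} if for some $\epsilon>0$ the points $y$ with $0<|y-\psi|\le2\epsilon$ lie in $(0,1)$ and include no threshold and no zero of $g$. It is then stable, repelling, or a touchpoint. For a touchpoint, let $h(x)$ be the value of $|g|/m$ at distance $x$ on the attracting side. Say that $\psi$ \emph{passes the test} if \eqref{eq:test} has a solution on some interval $[t_0,\infty)$ with values in $(0,\epsilon]$. Such a solution tends to zero, so the choice of $\epsilon$ does not matter.

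\begin{theorem}[Touchpoint Test]\label{thm:test}
Let $\psi$ be an isolated steady state of a PGPU. If it is not stable, assume that $\sigma(\psi-)>0$ and $\sigma(\psi+)>0$.
\begin{enumerate}
\item[(a)] If $\psi$ is stable, or is a touchpoint that passes the test, then $\Prob_z(y_n\to\psi)\to1$ as $|z|\to\infty$, uniformly over shares on an attracting side whose distance from $\psi$ lies in a compact subset of $(0,\epsilon]$.
\item[(b)] In every other case, $\Prob_z(y_n\to\psi)=0$ for all $z$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:int}
Suppose that $h(x)/x$ is bounded above and away from zero. Then $\psi$ passes the test if and only if
\[
\int_0^\epsilon x^{-3}\exp\Big(-\int_x^\epsilon\frac{du}{h(u)}\Big)dx<\infty .
\]
In particular, $h(x)=\Lambda x+O(x^2)$ with $\Lambda>0$ passes if and only if $\Lambda<1/2$, and $h(x)=x\big(\frac12-\frac{c}{\log(1/x)}\big)$ passes if and only if $c>1/4$.
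\end{corollary}

\subsection*{Discussion}

The last example shows that both outcomes occur at slope $1/2$. Since lowering $h$ makes the test easier to pass, the corollary also contains Pemantle's dichotomy for Lipschitz urn functions.

Neither the noise condition nor the regularity condition can simply be dropped. Under rule $N$ there is no noise, and a touchpoint with that attracting rule is a limit even though $h(x)=x$ fails the test. Appendix \ref{app:sharp} shows that the theorem is false if ``Lipschitz'' is replaced by ``continuous.''

\section{Comparative Statics}\label{sec:cs}

\noindent\textbf{The role of $\rho$}

\smallskip
By Lemma \ref{lem:slope}, a touchpoint $\psi$ with attracting rule $R\ne N$ is in $\LL$ if and only if
\[
\rho\,\big[p_R^T(\psi)-2\psi^2(p_R^T+p_R^F)'(\psi)\big]>1 .
\]
Neither the thresholds nor the bracket depends on $\rho$ or $\kappa$. So when the bracket is positive and $\kappa$ is adjusted to preserve the touchpoint, there is a critical level of reach.

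For example, take $\beta=\theta=3/5$, $\mu=2$, $\delta=3/4$ and $\lambda=1/10$. Then $\hat y_M=1/5<\hat y_I$, and at this threshold $p_M^T=1/10$, $p_M^F=2/25$ and $(p_M^T+p_M^F)'=29/60$. Along the line $\kappa=4+8\rho/25$ we have $y_N^*<y_M^*=1/5$, so $1/5$ is a touchpoint with attracting rule $M$. It is in $\LL$ exactly when $\rho>375/23$. Thus with $\rho=25$, $\kappa=12$ and $y_0\ge1/5$, the platform converges with positive probability to a steady state that is not stable.

\bigskip
\noindent\textbf{The role of the initial size}

\smallskip
Let $\mathcal Y=(\hat y_N,1)$ if $y_N^*\le\hat y_N$, so that $N$ is absorbing, and $\mathcal Y=(0,1)$ otherwise. Fix $\psi\in\LL$ and one of its sides. The \emph{barrier} $\hat y$ on that side is $\psi$ itself if the side is repelling. Otherwise it is the nearest steady state on that side that is repelling or belongs to $\LL$, if there is one. A barrier is always a threshold. A share is \emph{beyond} the barrier if it lies strictly past $\hat y$ in the chosen direction. The cost of reaching $\psi$ from such a share solves
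\begin{equation}\label{eq:HJ}
\sum_w p^w(y)\exp\big\{-|w|J(y)-(w^1-y|w|)J'(y)\big\}=1,\qquad J(\hat y)=0 .
\end{equation}

\begin{lemma}\label{lem:J}
Suppose that some point of $\mathcal Y$ lies beyond $\hat y$. On these points and $\hat y$, there is a unique continuous function $J$ that increases strictly with the distance from $\hat y$, solves \eqref{eq:HJ} between thresholds, and, in case $\hat y\neq\psi$ is a touchpoint with attracting rule $R$, satisfies
\[
J(y)\sim\alpha(y-\hat y)^2\ \text{ as }y\to\hat y,\qquad
\alpha:=\frac{(1-2\Lambda_R)\,m_R(\hat y)}{2\sigma_R^2(\hat y)} .
\]
\end{lemma}

Let $\nu=1/2$ if $\hat y$ is a touchpoint whose attracting rule is not $N$, and $\nu=0$ otherwise. Write $A\asymp B$ if $A/B$ lies between two positive constants when $|z|$ is large.

\begin{theorem}[Limit Probabilities]\label{thm:prob}
Fix $\psi\in\LL$ and one of its sides, and let $y\in(0,1)$ be the share of the initial state $z$.
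\begin{enumerate}
\item[(a)] If $y$ is strictly between $\psi$ and the barrier, or is on that side and there is no barrier, then $\Prob_z(y_n\to\psi)\to1$ as $|z|\to\infty$.
\item[(b)] If $y\in\mathcal Y$ is beyond the barrier, then
\[
\Prob_z(y_n\to\psi)\asymp|z|^{-\nu}e^{-|z|J(y)} .
\]
\end{enumerate}
Both statements hold uniformly on compact sets of such $y$.
\end{theorem}

Under DF's assumptions $\nu=0$, so the probability of overturning a large platform's initial tendency is a pure exponential up to constant factors. A touchpoint outside $\LL$ is not a barrier: the mean flow never gets past it, but by part (a) a large platform does so with probability close to one.

\section{Conclusion}

The limit points of DF's model are now known for all admissible parameters, and they can include steady states that are not stable. The test behind this result involves only the drift on the attracting side, so it can be applied directly to other urn models in which behavior switches at thresholds. It does not cover steady states at which zeros of the drift accumulate, which cannot occur in DF's model. I have also not identified the constant factors in Theorem \ref{thm:prob}.

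\appendix
\section{Proofs}\label{app:proofs}

In both appendices, $c$ and $C$ are positive constants that may change from line to line. A state is \emph{large} if its size exceeds a suitable constant; all later states are then large too. A one-period change is denoted by $\Delta$, and its expectation is conditional on the current state. In the model $b=1+\kappa+\rho$. This appendix uses Appendix \ref{app:urns}, which does not depend on it.

\begin{proof}[Proof of Lemma \ref{lem:slope}]
We have $g_R(0)=1$, $g_R(1)=-\kappa$, and
\[
\frac{g_R(y)}{y(1-y)}=\frac1y-\frac{\kappa}{1-y}+\rho\Big(\frac{p_R^T(y)}{y}-\frac{p_R^F(y)}{1-y}\Big).
\]
Since attention decreases in $y$, the right side has a strictly negative derivative. So $g_R$ has a unique zero, at which $g_R'<0$. Each ratio $w^1/|w|$ lies in $[\underline y,\overline y]$. Only $w_F$ and $w_T$ attain the endpoints, and neither has probability one at an interior share. Hence $g_R(\underline y)>0>g_R(\overline y)$.

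Finally, $g_R=1+\rho p_R^T-ym_R$, where $m_R=1+\kappa+\rho(p_R^T+p_R^F)$ and $p_R^T$ is proportional to $y$. At $y=y_R^*$ this gives $m_R=(1+\rho p_R^T)/y$ and $-g_R'=1/y+\rho y(p_R^T+p_R^F)'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
By Lemma \ref{lem:basic} and $g(0)>0>g(1)$, the share converges to one of the finitely many steady states. On a repelling side, the limit of $\sigma$ is positive because $\sigma\ge|g|$. On a side with rule $R\ne N$ it is positive because $w_T$ has positive probability and $\psi<\overline y$. At a touchpoint with attracting rule $R$ we have $h(x)=\Lambda_Rx+O(x^2)$. Theorem \ref{thm:test}(b) and Corollary \ref{cor:int} therefore exclude every steady state outside $\LL$.

Repeating an increment $w$ moves the share monotonically toward $w^1/|w|$. So a process in $N$ stays there and converges to $y_N^*$ if $y_N^*\le\hat y_N$, and leaves $N$ in finite time otherwise. It remains to consider $y_0\ge\hat y_N$ and $\psi\in\LL$. As in DF, I exhibit a path of positive probability, using that both $w_T$ and $w_F$ are possible at every share in $[\hat y_N,1)$. (If $y_0=1$, the first increment is $w_T$.)

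If $\psi=y_N^*\le\hat y_N$, repeat $w_F$ until the share is in $N$. This happens because $\underline y<y_N^*$. Otherwise $\psi$ has an attracting side outside $N$, and Theorem \ref{thm:test}(a) applies. It gives a nondegenerate closed interval inside $(\max\{\underline y,\hat y_N\},\overline y)$ from which large states converge to $\psi$ with probability at least $1/2$. Repeat $w_T$ until the share is above this interval, the state is large, and steps are shorter than the interval. Then repeat $w_F$ until the share enters it.
\end{proof}

For the remaining proofs, let $\iota=1$ if the chosen side of $\psi$ is the right one and $\iota=-1$ otherwise. Put
\[
x=\iota(y-\hat y),\qquad \zeta=\iota(w^1-y|w|),\qquad \pi(z)=\Prob_z(y_n\to\psi).
\]
Then $\Delta x=\zeta/(s+|w|)$. Regard $J$ as a function of $x$, and fix $\bar x>0$ corresponding to a point of $\mathcal Y$.

\begin{proof}[Proof of Lemma \ref{lem:J}]
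First,
\begin{equation}\label{eq:down}
\text{at every }x\in(0,\bar x],\text{ an increment with }\zeta\le-c\text{ has probability at least }c.
\end{equation}
If $\iota=1$, take $w_F$. If $\iota=-1$, take $w_T$ outside $N$. This range meets $N$ only if $y_N^*>\hat y_N$, and then $w_0$ works in $N$.

Let $H(x,j,q)=\sum_wp^we^{-|w|j-q\zeta}$. For $j>0$ this is convex in $q$, is less than $1$ at $q=0$, and tends to infinity with $q$. So $H=1$ has a unique positive root $q=\Psi(x,j)$, at which $H_q>0$. The root is smooth between thresholds, up to the endpoints, and $\Psi\le C(1+j)$ by \eqref{eq:down}. The required function solves $J'=\Psi(x,J)$, and a positive solution continues uniquely to $\bar x$. It remains to start the solution at $x=0$.

If the side $x>0$ of $\hat y$ is repelling, then $\E\zeta>0$ at $x=0+$. So $H(0+,0,\cdot)=1$ has a positive root with $H_q>0$. Hence $\Psi$ extends smoothly to $(0,0)$, there is a unique solution, and $J'(0)>0$.

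Otherwise $\hat y\ne\psi$ is a touchpoint in $\LL$. Its attracting rule $R$ is not $N$, by the definition of $\mathcal Y$, so $\Lambda:=\Lambda_R<1/2$. Write $m$ and $\sigma^2$ for $m_R(\hat y)$ and $\sigma_R^2(\hat y)$. Since $\E\zeta=-\Lambda mx+O(x^2)$, the function $(H(x,x^2u,xp)-1)/x^2$, computed under rule $R$, is analytic near $x=0$. There it equals $-mu+\Lambda mp+\sigma^2p^2/2$. Near $(x,u,p)=(0,\alpha,2\alpha)$ its zero set is an analytic graph $p=\Theta(x,u)$, with $\Theta_u(0,\alpha)=1/(1-\Lambda)<2$. With $J=x^2u$ the equation becomes
\[
xu'=\Theta(x,u)-2u,\qquad u(0)=\alpha .
\]
The Briot--Bouquet theorem \citep[Chapter 11]{Hille} states that if $f$ is analytic near $(0,\alpha)$, $f(0,\alpha)=0$, and $f_u(0,\alpha)$ is not a positive integer, then $xu'=f(x,u)$ has an analytic solution with $u(0)=\alpha$. Here $f_u<0$, so the theorem applies. The same inequality shows that the gap between two distinct nearby solutions grows as $x\downarrow0$, which gives uniqueness.
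\end{proof}

The next lemma describes the process near a threshold, and the one after it carries an estimate across a region.

\begin{lemma}\label{lem:local}
Let a threshold $\hat y$ be a steady state. Let $d$ be the signed distance from $\hat y$, positive on a chosen side, and let $Z=sd$. The following hold for small $\epsilon$ and large states.
\begin{enumerate}
\item[(i)] If the side is repelling and $0\le d_0\le\epsilon$, then with probability at least $c$ we have $d_n>0$ for all $n\ge1$ and $d_n>\epsilon$ for some $n$.
\item[(ii)] Suppose it is the attracting side of a touchpoint, with rule $R\ne N$. Fix $K\ge1$, let $t$ be large, and let $s_0\ge t$. Then $Z$ leaves $(0,K\sqrt t)$ almost surely. The probability that it leaves at the top is at most $C_K/\sqrt t$ if $0<Z_0\le b$, and at most $1-c_K$ if $0<Z_0\le K\sqrt t/2$.
\item[(iii)] If in addition $\Lambda_R<1/2$, then $\Prob_z(y_n\to\hat y)\asymp s^{-1/2}$ for $0\le Z\le b$.
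\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\Delta Z=\pm(w^1-\hat y|w|)$, so $|\Delta Z|\le b$.

(i) While $0<d\le\epsilon$ we have $\E\Delta Z\ge c$, so $e^{-\gamma Z}$ is a supermartingale for small $\gamma>0$. The first step gives $Z\ge c$ with probability at least $c$, also when $d_0=0$, because users mix. After that, the probability of reaching $d\le0$ before $d>\epsilon$ is at most $e^{-\gamma c}<1$. By Lemma \ref{lem:basic}, one of the two occurs, and a return from $d>\epsilon$ to $d\le0$ has probability $O(1/s_0)$.

(ii) In this range $|\E\Delta Z|\le Cd\le CK/\sqrt t$ and $\E(\Delta Z)^2\ge c$. So for a large constant $Q=Q(K)$ and all large $t$, we have $\E e^{-Q\Delta Z/\sqrt t}\ge1+1/t$. Until exit, $1-e^{-Q(Z+b)/\sqrt t}$ is therefore a nonnegative supermartingale whose expected decrements are bounded away from zero. Hence exit is certain, and it occurs at the top with probability at most $(1-e^{-Q(Z_0+b)/\sqrt t})/(1-e^{-QK})$.

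(iii) Let $\bar\pi$ be the supremum of $\Prob_z(y_n\to\hat y)$ over states with size at least $t$ and $0<Z\le b$. From a state with size at least $t$ and $-b\le Z\le0$, convergence to $\hat y$ requires $Z$ to become positive, by Lemma \ref{lem:repel}. Part (i), applied to the other side, shows that convergence from such a state has probability at most $(1-c)\bar\pi$. Part (ii) then gives $\bar\pi\le C/\sqrt t+(1-c)\bar\pi$, which proves the upper bound.

For the lower bound let $\xi=d\sqrt s$. Then $|\Delta\xi|\le C/\sqrt s$, and
\[
\E\Delta\xi=\frac{m\,(d/2-h(d))}{\sqrt s}+O(s^{-3/2})\ge\frac{c\,\xi}{s}
\]
as long as $d\le\epsilon$ and $Z\ge K$, for a large constant $K>b$. Let $f(\xi)=\int_0^\xi e^{-\gamma u^2}du$ with $\gamma\le1$. In the same range $|\Delta\xi|\le C\xi$ and $\xi|\Delta\xi|\le C$, so $|f''|\le C\gamma\xi f'(\xi)$ along a step. For small $\gamma$, $f(\xi_n)$ is thus a bounded submartingale until it leaves this range.

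A bounded run of increments $w_T$ or $w_F$ leads from $0\le Z\le b$ to $3K\le Z\le3K+b$ with probability at least $c$. Let $s_0$ be the size at that point. Then $f(\xi)$ starts above $2K/\sqrt{s_0}$, and it is below $K/\sqrt{s_0}$ if the process exits with $Z<K$. So with probability at least $c/\sqrt{s_0}$ the process either never exits or exits with $d>\epsilon$. In the first case it converges to $\hat y$. In the second it does so with probability at least $1/2$, by Theorem \ref{thm:test}(a).
\end{proof}

\begin{lemma}\label{lem:prop}
Let $0\le x'<x''\le\bar x$, with no threshold in $(x',x'')$. If $x'=0$, assume that the side $x>0$ of $\hat y$ is repelling. If $\pi\asymp s^{-\nu}e^{-sJ(x')}$ for $x\in[x'-b/s,x']$, then $\pi\asymp s^{-\nu}e^{-sJ(x)}$ for $x\in[x',x'']$.
\end{lemma}

\begin{proof}
Within this proof, extend $J$ from $[x',x'']$ smoothly to the left and as a constant to the right. Define
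\[
F_\pm=s^{-\nu}e^{-sJ(x)\pm Kx},\qquad G=s^{-\nu}e^{-sJ(x'')},
\]
and write $PF$ for the expected value of $F$ in the next period. If $x'<x\le x''-b/s$, then $\Delta(sJ)=|w|J+J'\zeta+O(1/s)$, and \eqref{eq:HJ} gives
\[
PF_\pm/F_\pm=1\mp KH_q/s+O(1/s)+O(K^2/s^2).
\]
Here $H_q=H_q(x,J,J')\ge c$. So for a large fixed $K$, we have $PF_+\le F_+$ and $PF_-\ge F_-$ at these states. If $x>x''-b/s$, both $F_\pm$ and $PF_\pm$ are at most $CG$. Also $PG\le e^{-J(x'')}G$ everywhere. Hence, for a large constant $B$, $F_++BG$ is a supermartingale and $F_--BG$ is a submartingale until the first time $\tau$ that $x\le x'$. Both are bounded.

On $\{\tau=\infty\}$ the limit of $x_n$ is positive; when $x'=0$ this follows from Lemma \ref{lem:basic}(ii). On that event the limit is not $\psi$, and $F_-(z_n)\to0$. Thus $\pi(z)=\E_z[\pi(z_\tau);\tau<\infty]$, and $\pi(z_\tau)\asymp F_\pm(z_\tau)$ by hypothesis. Optional stopping yields
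\begin{equation}\label{eq:sandwich}
c\,(F_--BG)\le\pi\le C\,(F_++BG).
\end{equation}
This gives the upper bound. Since $J'\ge c$ on $[x',x'']$, it also gives the lower bound whenever $s(x''-x)$ exceeds a suitable constant. By \eqref{eq:down}, each remaining state reaches such a state in a bounded number of steps with probability at least $c$, and these steps change $s^{-\nu}e^{-sJ}$ by a bounded factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prob}]
(a) The drift can change sign only at steady states. Moving away from $\psi$, each steady state we meet up to and including the barrier therefore repels on the side facing $\psi$. Those before the barrier are touchpoints outside $\LL$, so the drift points weakly toward $\psi$ throughout. By Lemma \ref{lem:basic}(i), with probability $1-O(1/s_0)$ the share stays a fixed distance short of the barrier. By Theorem \ref{thm:limit}, its limit is then $\psi$ or a point on the other side of $\psi$. On the way it visits a fixed interval near $\psi$ to which Theorem \ref{thm:test}(a) applies. (If $\psi$ is a touchpoint with attracting rule $N$, convergence is deterministic.)

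\medskip
(b) By repeated use of Lemma \ref{lem:prop}, it suffices to prove an estimate near the barrier. There are three cases.

\emph{Case 1: $\hat y$ is repelling.} Lemma \ref{lem:local}(i), applied to the side facing $\psi$, and part (a) give $\pi\asymp1$ for $-b/s\le x\le0$.

\emph{Case 2: $\hat y=\psi$.} If the attracting rule is $N$, then $\pi=1$ for $x<0$ and $\pi\ge c$ at $x=0$. Otherwise Lemma \ref{lem:local}(iii) gives $\pi\asymp s^{-1/2}$ for $-b/s\le x\le0$.

\emph{Case 3: $\hat y\ne\psi$ is a touchpoint.} Use $\Lambda$, $m$ and $\sigma^2$ as in the proof of Lemma \ref{lem:J}, where $J=\alpha x^2+O(x^3)$ was shown to be analytic at $0$. Fix a small $x''>0$, replace $J$ by the constant $J(x'')$ to its right, and put $Y=sJ(x)$. By Lemma \ref{lem:local}(ii) with $t=s$, followed by the argument of Case 1,
\begin{equation}\label{eq:smallY}
\text{for each }K',\quad \pi\ge c_{K'}\ \text{ at large states with }x>0\text{ and }Y\le K'.
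\end{equation}
For a large $K$, define
\[
F_\pm=Y^{-1/2}\exp\{-Y\pm K(x-1/Y)\}.
\]
Consider states with $0<x\le x''-b/s$ and $Y\ge K^2$. Put $\vartheta=(x+1/Y)/s$ and $U=|w|J+J'\zeta$. The implied constants in the following computation do not depend on $K$ or $x''$. Since $K^2/s\le J\le Cx^2$, we have $K^2/s^2=O(\vartheta)$, and
\[
\Delta Y=U+\alpha\zeta^2/s+O(x/s),\qquad(\Delta Y/Y)^2=O(\vartheta).
\]
It follows that $\Delta\log F_\pm=-U+D_\pm$, where $D_\pm^2=O(\vartheta)$ and
\[
D_\pm=-\frac{\alpha\zeta^2}{s}-\frac{\Delta Y}{2Y}\pm K\Big(\frac\zeta s+\frac{\Delta Y}{Y^2}\Big)+O(\vartheta).
\]
By \eqref{eq:HJ} the weights $p^we^{-U}$ sum to one; let $\tilde\E$ be the corresponding expectation. Using $U=2\alpha x\zeta+O(x^2)$ and $2\alpha\sigma^2=(1-2\Lambda)m$, we get
\[
\tilde\E\zeta=-(1-\Lambda)mx+O(x^2),\quad
\tilde\E\zeta^2=\sigma^2+O(x),\quad
\tilde\E U=-2\alpha\sigma^2J+O(x^3).
\]
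Hence $\tilde\E\Delta Y/Y=-2\alpha\sigma^2/s+O(\vartheta)$, and the means of the first two terms of $D_\pm$ cancel up to $O(\vartheta)$. The term multiplying $\pm K$ has mean at most $-c\vartheta$ when $x''$ is small and $K$ is large. Since $PF_\pm/F_\pm=\tilde\E e^{D_\pm}$, a large $K$ gives $PF_+\le F_+$ and $PF_-\ge F_-$.

Now argue as in Lemma \ref{lem:prop}, with $G=s^{-1/2}e^{-sJ(x'')}$ and with $\tau$ the first time that $Y<K^2$. Again $F_\pm$ and $PF_\pm$ are at most $CG$ for $x>x''-b/s$. At time $\tau$ we have $x>0$ and $Y\ge K^2/2$, so $\pi\asymp1\asymp F_\pm$ by \eqref{eq:smallY}. On $\{\tau=\infty\}$ the limit is not $\psi$, so $\pi(z_n)\to0$ by L\'evy's zero--one law. Then \eqref{eq:smallY} forces $Y_n\to\infty$, and $F_-(z_n)\to0$. Thus \eqref{eq:sandwich} holds, and $\pi\asymp s^{-1/2}e^{-sJ(x)}$ on compact subsets of $(0,x'')$. Lemma \ref{lem:prop}, started at $x''/2$, completes the proof.
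\end{proof}

\section{Urn Models}\label{app:urns}

This appendix concerns an arbitrary PGPU, and its notation is independent of the model's.

\subsection{Preliminaries}

With $\zeta=w^1-y|w|$ we have $\Delta y=\zeta/(s+|w|)$ and $|\zeta|\le b$. Thus
\begin{equation}\label{eq:mom}
\E\Delta y=\frac gs+O(s^{-2}),\qquad \E(\Delta y)^2=\frac{\sigma^2}{s^2}+O(s^{-3}),\qquad \E|w|=m+O(s^{-1}).
\end{equation}
Since $s_0+n\le s_n\le s_0+bn$, for $s_0\ge1$ we can write
\begin{equation}\label{eq:dec}
y_n=y_0+\sum_{j<n}g(y_j)/s_j+\mathcal M_n+\mathcal R_n,
\end{equation}
where $\mathcal M$ is a martingale with $\sup_n\E\mathcal M_n^2\le C/s_0$ and $\mathcal R$ has total variation at most $C/s_0$. The next two lemmas adapt known arguments. The first goes back to \citet{HLS}. The second follows Pemantle's two-step escape argument, as presented in \citet{Renlund}.

\begin{lemma}\label{lem:basic}
(i) If $g\le0$ on an interval $(y',y'')$ and $y_0\le y'$, then the share ever reaches $[y'',1]$ with probability $O(1/s_0)$. The mirror statement holds if $g\ge0$.

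(ii) Almost surely $y_n$ converges, and neither $\liminf g(y_n)>0$ nor $\limsup g(y_n)<0$. In particular, an interior limit is a steady state.
\end{lemma}

\begin{proof}
To cross an interval against the sign of $g$, the process $\mathcal M+\mathcal R$ must move by the length of the interval less one step. Doob's inequality then gives (i). Since $\mathcal M+\mathcal R$ converges, each such interval is crossed only finitely often. Every interval has a subinterval on which $g\le0$ or $g\ge0$, so $y_n$ converges. The sum in \eqref{eq:dec} then converges too, and $\sum_j1/s_j=\infty$ gives the rest of (ii).
\end{proof}

\begin{lemma}\label{lem:repel}
Let $\psi$ be an isolated steady state with $\sigma(\psi\pm)>0$ whose left side is repelling. Almost surely on $\{y_n\to\psi\}$, we have $y_n>\psi$ for all large $n$. The mirror statement holds for the right side.
\end{lemma}

\begin{proof}
Let $x=y-\psi$. By L\'evy's zero--one law, it suffices to show that $\Prob_z(y_n\to\psi)\le1-c$ at large states with $-\epsilon\le x_0\le0$. Let $d=\gamma/\sqrt{s_0}$, and let $\tau$ be the first time that $|x_n|\ge d$.

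Suppose $x_0>-d$. Put $x^\circ=0$ if the right side repels, and $x^\circ=d$ if it attracts. Then $(x-x^\circ)g\ge0$ for $|x|<d$, so \eqref{eq:mom} gives $\E\Delta[(x-x^\circ)^2]\ge c/s^2$ before $\tau$. Since $(x_{n\wedge\tau}-x^\circ)^2\le9d^2$ and $\sum_js_j^{-2}\ge1/(bs_0)$, we get $\Prob(\tau=\infty)\le C\gamma^2$. Fix $\gamma$ so that this is at most $1/8$. If the right side attracts, then also $\E x_{n\wedge\tau}\le C/s_0$ and $x_{n\wedge\tau}\ge-d-b/s_0$. So exit on the right has probability at most $5/8$ at large states. In all cases, including $x_0\le-d$, with probability at least $1/4$ the time $\tau$ is finite and $y_\tau$ is on a repelling side.

By symmetry, suppose it is the left side. A martingale that starts at $0$ and has second moments at most $V$ stays below $a>0$ with probability at least $a^2/(a^2+V)$; this is Doob's inequality for the square of the martingale shifted by $V/a$. So with probability at least $c$ we have $\mathcal M_n-\mathcal M_\tau<d/3$ for all $n\ge\tau$. On this event \eqref{eq:dec} keeps $x_n\le-d/2$ until $x_n<-2\epsilon$. From there, a return to $-\epsilon$ has probability $O(1/s_0)$.
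\end{proof}

\subsection{Noise Shortens Passage Times}

The following deterministic lemma is the key to necessity. The function $r$ is the classical expected time per unit distance that a diffusion with drift $-k$ and variance $2D$ needs to move to the left.

\begin{lemma}\label{lem:time}
Let $k:\mathbb R\to(0,\infty)$ be $L$-Lipschitz, bounded away from zero, and constant on $[\bar u,\infty)$. For $D>0$ and $u\le\bar u$, define
\[
r(u,D)=\frac1D\int_u^\infty\exp\Big(-\frac1D\int_u^{u'}k\Big)du',\qquad
A(u,D)=\int_u^{\bar u}r(u',D)\,du'-\frac{D}{2k(\bar u)^2}.
\]
\begin{enumerate}
\item[(i)] $1+Dr_u=kr$.
\item[(ii)] $A_D\le-r^2/4$, and $A(u,D)\le\int_u^{\bar u}du'/k(u')$.
\item[(iii)] If $k\ge\alpha\sqrt D$ everywhere, then for a constant $C=C(\alpha,L)$,
\[
\frac{\alpha}{\sqrt{\alpha^2+2L}}\le kr\le C,\quad |r_u|\le Cr^2,\quad |r_D|\le Cr^3,\quad |r_{uu}|\le \frac{Cr}{D}\ \text{ a.e.}
\]
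\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows by differentiation. Change variables to $t=\int_0^uk$, put $f(t)=1/k(u)$, and let a dot denote $d/dt$. Then $du=f\,dt$ and $r=\E f(t+DX)$, where $X$ is a standard exponential random variable. Part (i) becomes $f=r-D\dot r$.

Put $q=Dr_D$ and $\omega=r+q$. Integration by parts gives
\[
q=\E[DX\dot f(t+DX)]=\E[(X-1)f(t+DX)].
\]
So $\omega=\E[Xf(t+DX)]$ and $D\dot\omega=q$. Substituting $r=\omega-q$ gives $f=\omega-2q+D\dot q$, and therefore
\[
fq=\frac D2\,\frac{d}{dt}(\omega^2+q^2)-2q^2 .
\]
At $\bar u$ we have $\omega=1/k(\bar u)$ and $q=0$. Integrating from $u$ to $\bar u$ and dropping the last term,
\[
A_D=\frac1D\int fq\,dt-\frac1{2k(\bar u)^2}\le-\frac{\omega^2+q^2}{2}\le-\frac{(\omega-q)^2}{4}=-\frac{r^2}4 .
\]
As $D\downarrow0$, $r\to1/k$ boundedly, which gives the second claim in (ii).

For (iii), $|\dot f|\le Lf^3$, so $f^{-2}$ is $2L$-Lipschitz in $t$. Together with $f^{-2}\ge\alpha^2D$, this gives
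\[
(k(u)^2+2LDX)^{-1/2}\le f(t+DX)\le k(u)^{-1}(1+2LX/\alpha^2)^{1/2}.
\]
Taking expectations, with Jensen's inequality on the left, yields the bounds on $kr$. The next two bounds follow from $r_u=k\,\E\dot f(t+DX)$ and $r_D=\E[X\dot f(t+DX)]$. The last follows from $Dr_{uu}=k'r+kr_u$.
\end{proof}

\subsection{Proof of the Test}

At a touchpoint we may assume, by exchanging the colors, that the right side attracts. Put $x=y-\psi$, so that $g=-mh$ for $x\in(0,2\epsilon]$. Along a solution of \eqref{eq:test}, regard $v=e^{-t}$ as a function of $x$. It satisfies
\begin{equation}\label{eq:v}
v'=v/\chi,\qquad \chi:=\sqrt{h^2+v}.
\end{equation}
For $\eta>0$ let $v_\eta$ be the solution with $v_\eta(\epsilon)=\eta$. Since $h>0$, it is positive and increasing on all of $(0,2\epsilon]$. The touchpoint passes the test if and only if $v_\eta(0+)=0$ for some $\eta$. Two facts will be used:
\begin{equation}\label{eq:facts}
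|\chi'|=\Big|\frac{hh'}{\chi}+\frac{v}{2\chi^2}\Big|\le\operatorname{Lip}(h)+\frac12\ \text{ a.e.},\qquad
v\le\frac{x^2}4\ \text{ if }v(0+)=0 .
\end{equation}
The second holds because $(\sqrt v)'\le1/2$.

\begin{proof}[Proof of Theorem \ref{thm:test}(a)]
If $\psi$ is stable, Lemma \ref{lem:basic} shows that with probability $1-O(1/s_0)$ the share stays within $2\epsilon$ of $\psi$, and hence converges to it.

At a touchpoint, take a solution $v$ with $v(0+)=0$ and put $Y=sv(x)$. Consider large states with $0<x\le3\epsilon/2$ and $Y\ge K\ge1$. Both $x$ and $\chi$ are at least $\sqrt v\ge s^{-1/2}$, while a step has length at most $b/s$. So along a step $x$ stays positive, and $\chi$ and $v$ change by bounded factors. Since $v''=v(1-\chi')/\chi^2$ and $v/(s\chi^2)=v'^2/Y$, Taylor's formula gives
\[
\Delta Y=|w|v+v'\zeta+O(v'^2/Y).
\]
In particular $|\Delta Y|\le Cv'$. The $O(1/s)$ term in the transition probabilities contributes $O(v'/s)=O(v'^2/Y)$ to the mean. As $m\ge1$ and $1-h/\chi\ge v/(2\chi^2)$,
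\[
\E\Delta Y=mv(1-h/\chi)+O(v'^2/Y)\ge v'^2/4
\]
when $K$ is large. So for a small $\gamma>0$, $e^{-\gamma Y}$ is a supermartingale at these states.

The probability that $Y$ falls below $K$ before $x$ exceeds $3\epsilon/2$ is thus at most $e^{-\gamma(Y_0-K)}$. This tends to zero uniformly over the initial shares in the theorem. The probability that $x$ ever exceeds $3\epsilon/2$ is $O(1/s_0)$. If neither happens, the limit is $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}(b)]
If $\psi$ is repelling, apply Lemma \ref{lem:repel} to both sides. Now let $\psi$ be a touchpoint that fails the test. By Lemma \ref{lem:repel} and the Markov property, it suffices to show that, after shrinking $\epsilon$,
\begin{equation}\label{eq:goal}
\Prob_z(0<x_n\le\epsilon/2\text{ for all }n)=0\quad\text{at every large state }z.
\end{equation}
If $h(0+)>0$ this follows from Lemma \ref{lem:basic}(ii), so assume $h(0+)=0$. Take $\eta\le\epsilon^2$ and $v=v_\eta$, so that $v(0+)>0$. The constants below do not depend on $\epsilon$ or $\eta$ once $\epsilon$ is small. How large the state must be may depend on $\epsilon$, but not on $\eta$.

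\medskip\noindent\emph{Step 1: Normalizing the noise.}
Use the Lamperti change of variable $u=\phi(x)$, where $\phi(0)=0$, $\phi'=\sqrt{2m}/\sigma$ on $(0,\epsilon]$, and $\phi$ continues linearly with slope $\phi'(0+)$ to the left of $0$. The derivative $\phi'$ is Lipschitz, and is bounded above and away from zero. Put $\bar u=\phi(\epsilon)$ and $D=1/s$, and regard $\tilde h=\phi'h$ and $k^*=\phi'\chi$ as functions of $u$. For $0<x\le\epsilon/2$, \eqref{eq:mom} gives
\begin{equation}\label{eq:umom}
|\Delta u|\le CD,\qquad \E\Delta u=-m\tilde hD+O(D^2),\qquad \E(\Delta u)^2=2mD^2+O(D^3).
\end{equation}
By \eqref{eq:v} and \eqref{eq:facts}, there is a constant $L$ such that on $(0,\bar u]$ the function $k^*$ is $L$-Lipschitz and
\[
k^*\le L\epsilon,\qquad 0\le (k^*)^2-\tilde h^2\le Lv,\qquad \frac{d}{du}\log v=\frac1{k^*}.
\]
Extend $k^*$ continuously by constants on both sides.

Fix $\alpha>0$ with $\alpha\sqrt{\alpha^2+2L}\le1/10$, and take $s_0$ so large that $\alpha\sqrt{D_0}\le\tilde h(\bar u)$. Let $r_n$ and $A_n$ be the functions of Lemma \ref{lem:time} for
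\[
k_n=\max\{k^*,\alpha\sqrt{D_n}\}.
\]
Then $k_{n+1}\le k_n\le L\epsilon$ and $k_n(\bar u)=k^*(\bar u)$, so $A_{n+1}\ge A_n$ pointwise.

\medskip\noindent\emph{Step 2: A supermartingale.}
Define
\[
W_n=\log s_n-A_n(u_n,D_n),
\]
and let $\tau$ be the first time that $x_n\notin(0,\epsilon/2]$ or $s_nv(x_n)>\alpha^2/L$. I claim that $e^{\gamma W_{n\wedge\tau}}$ is a supermartingale for some constant $\gamma>0$.

Fix $n<\tau$, and write $D=D_n$, $k=k_n(u_n)$ and $r=r_n(u_n,D)$. By Lemma \ref{lem:time}(iii), $c/\epsilon\le r\le C/\sqrt D$. The same part shows that, for second arguments at most $D$, $1/r_n$ is Lipschitz in its first argument and $r_n^{-2}$ is Lipschitz in its second. In one period these arguments move by $O(D)$ and $O(D^2)$. So over the range of a step, $r_n$ equals $r(1+O(\sqrt D))$.

To bound $\Delta W$, replace $A_{n+1}$ by $A_n$, then move $u$, and then lower $D$. Since $D_n-D_{n+1}=|w|D^2(1+O(D))$, Lemma \ref{lem:time}(ii) gives
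\[
\Delta W\le B:=|w|D+\int_{u_n}^{u_{n+1}}r_n(u,D)\,du-\tfrac15|w|D^2r^2,\qquad |B|\le CDr .
\]
By the bound on $r_{uu}$, the integral equals $r\Delta u+\frac12r_u(\Delta u)^2+O(D^2r)$. Using \eqref{eq:umom} and then Lemma \ref{lem:time}(i),
\begin{align*}
\E B&=mD\big[1-\tilde hr+Dr_u-\tfrac15Dr^2\big]+O(D^2r)\\
&=mD\big[(k-\tilde h)r-\tfrac15Dr^2\big]+O(D^2r).
\end{align*}
Because $n<\tau$, we have $k^2-\tilde h^2\le\alpha^2D$, whichever term attains the maximum in $k_n$. The lower bound on $kr$ then gives
\[
(k-\tilde h)r\le\frac{\alpha^2Dr^2}{kr}\le\alpha\sqrt{\alpha^2+2L}\,Dr^2\le\tfrac1{10}Dr^2 .
\]
Since $r\ge c/\epsilon$, we can fix $\epsilon$ so small that $\E B\le-D^2r^2/20$. As $|B|\le CDr\le1$, for small $\gamma$ we get $\E e^{\gamma B}\le1+\gamma\E B+\gamma^2\E B^2\le1$. This proves the claim.

\medskip\noindent\emph{Step 3: Letting $\eta$ tend to zero.}
We have $W_0\le\log s_0+1/(2\alpha^2)$. On the other hand, Lemma \ref{lem:time}(ii) and $k_n\ge k^*$ give
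\[
W_n\ge\log s_n-\int_{u_n}^{\bar u}\frac{du}{k^*}=\log\frac{s_nv(x_n)}{\eta}\qquad\text{when }0<x_n\le\epsilon .
\]
On the event in \eqref{eq:goal}, $s_nv(x_n)\ge s_nv(0+)\to\infty$. This is where failure of the test is used. On that event $\tau$ is therefore finite and $W_\tau\ge\log(\alpha^2/(L\eta))$. By the maximal inequality, the event has probability at most $C(s_0\eta)^\gamma$. The event does not depend on $\eta$, so letting $\eta\to0$ proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:int}]
Let $E(x)=\exp(-\int_x^\epsilon du/h)$, which tends to zero as $x\downarrow0$. For $v=v_\eta$, \eqref{eq:v} gives
\[
\Big(\frac Ev\Big)'=\frac{E}{h\chi(h+\chi)},\qquad \frac{E(\epsilon)}{v(\epsilon)}=\frac1\eta .
\]
If $v(0+)=0$, then $h\le\chi\le Cx$ by \eqref{eq:facts}, so $\int_0^\epsilon x^{-3}E\,dx\le C/\eta$. Conversely, suppose this integral is finite. Since $\chi\ge h\ge cx$, we have $E/v\ge1/\eta-C\ge1$ for small $\eta$, so $v(0+)=0$. In the two examples, $E(x)$ is of order $x^{1/\Lambda}$ and $x^2(\log(1/x))^{-4c}$ respectively.
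\end{proof}

\subsection{Continuity Is Not Enough}\label{app:sharp}

Consider integer urns that add one ball per period. Near $\psi=1/2$, let this ball have the first color with probability $y-h(|x|)$, where $x=y-1/2$.

For $h(x)=x/4$, Theorem \ref{thm:test} and Lemma \ref{lem:repel} show that from suitable states $x_n\to0$ through positive values with positive probability. While $0<x_n\le\epsilon$ we have $\E\Delta x=-x/(4(s+1))$. So at large states $s_n^{2/9}x_n$, stopped on leaving this range, is a supermartingale that is bounded below, and it converges. Hence there is a state from which, with positive probability, $0<x_n\le\min\{\epsilon,s_n^{-1/5}\}$ for all $n$. Such paths visit only the set
\[
\mathcal Q=\{x\in(0,\epsilon]:\ \tfrac12+x\text{ is a fraction with denominator at most }x^{-5}\},
\]
which accumulates only at $0$.

Now choose a continuous $h$ with $x/4\le h(x)\le x$, with $h(x)=x/4$ on $\mathcal Q$, and with $\int_0^\epsilon(1/h-1/x)\,dx<\infty$. The paths above keep their probability, so $1/2$ is still a limit. But now $E(x)$ is of order $x$, and $\int_0^\epsilon x^{-3}E\,dx=\infty$. The first half of the proof of Corollary \ref{cor:int}, which does not use the Lipschitz property, shows that this $h$ fails the test.

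\end{document}
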